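\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:list}}
\newcommand\rank{\operatorname{rank}}
\newcommand\dom{\operatorname{dom}}
\newcommand\LP{\operatorname{LP}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title{Polynomial-size linear description of all isomorphisms\\ of graphs of small rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isomorphism polytope of two graphs is the convex hull of the permutation matrices of all isomorphisms between them.
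We prove that if one of two $n$-vertex graphs has rank-width at most $k$, then level $3k+4$ of the standard linear programming hierarchy for graph isomorphism projects exactly onto this polytope.
The same holds for symmetric matrices over any field.
By a theorem of Grohe and Neuen, $O(k)$ levels were known to decide whether the polytope is empty.
It follows that a minimum-cost isomorphism respecting given lists can be found in polynomial time for graphs of bounded rank-width or clique-width.
This solves a problem of Klav\'ik, Knop, and Zeman from 2016 on list isomorphism, and answers a question of Abiad, Coutinho, Juliano, dos Santos, and Zeijlemaker on fixed-point-free automorphisms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a symmetric $V\times V$ matrix and let $B$ be a symmetric $W\times W$ matrix over a field~$\mathbb F$.
An \emph{isomorphism} from $A$ to $B$ is a bijection $\sigma:V\to W$ such that $B(\sigma u,\sigma v)=A(u,v)$ for all $u,v\in V$.
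We identify a graph with its adjacency matrix over the binary field.
The following problems ask for an isomorphism with an additional property.
\begin{itemize}
    \item List isomorphism: Given a list $L(u)\subseteq W$ for each $u\in V$, find an isomorphism $\sigma$ with $\sigma u\in L(u)$ for all $u$.
    \item Fixed-point-free automorphism: Find an isomorphism from $A$ to itself that moves every element.
    \item Minimum-cost isomorphism: Given $c:V\times W\to\mathbb Q$, find an isomorphism $\sigma$ minimizing $\sum_{u\in V}c(u,\sigma u)$.
\end{itemize}

Lubiw~\cite{Lubiw} showed that the first two problems are NP-complete for graphs.
A polynomial-time isomorphism test for a class of graphs need not extend to them.
For instance, list isomorphism is NP-complete for colored cubic graphs~\cite{KKZ}, whose isomorphism can be tested in polynomial time~\cite{Luks}.
Klav\'ik, Knop, and Zeman~\cite{KKZ} solved list isomorphism in polynomial time for interval, permutation, and circle graphs and for graphs of bounded genus or tree-width.
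They left open the case of bounded rank-width, for which Grohe and Schweitzer~\cite{GS} had given a group-theoretic isomorphism test.
Recently Abiad, Coutinho, Juliano, dos Santos, and Zeijlemaker~\cite[Question~6.1]{ACJSZ} asked the same question for fixed-point-free automorphisms.

All three problems are linear optimization problems over the \emph{isomorphism polytope} of $A$ and~$B$, which is the convex hull in $\mathbb R^{V\times W}$ of the permutation matrices of all isomorphisms.
This polytope has a standard sequence of relaxations.
A set $\pi\subseteq V\times W$ is a \emph{partial isomorphism} if it is an injective partial map with $B(\pi u,\pi v)=A(u,v)$ for all $u,v\in\dom\pi$.
The system $\LP_\ell(A,B)$ has a real variable $y_\pi\ge0$ for each $\pi\subseteq V\times W$ with $\abs\pi\le\ell$, subject to the following constraints.
\begin{enumerate}[label=\rm(\alph*)]
    \item $y_\emptyset=1$, and $y_\pi=0$ if $\pi$ is not a partial isomorphism.
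    \item $\sum_{w\in W}y_{\pi\cup\{(v,w)\}}=y_\pi$ whenever $\abs\pi<\ell$ and $v\in V$.
    \item $\sum_{v\in V}y_{\pi\cup\{(v,w)\}}=y_\pi$ whenever $\abs\pi<\ell$ and $w\in W$.
\end{enumerate}
We write $y_{vw}$ for $y_{\{(v,w)\}}$.
Our main result is that this relaxation is exact at a level linear in the rank-width.

\begin{introthm}
    Let $k$ be a positive integer and let $A$, $B$ be symmetric matrices over a field.
    If $A$ has rank-width at most $k$, then the isomorphism polytope of $A$ and $B$ is equal to
    \[ \{(y_{vw})_{v\in V,w\in W}: y\text{ is a solution of }\LP_{3k+4}(A,B)\}. \]
\end{introthm}

For graphs and $\ell\ge2$, the constraints of $\LP_\ell$ hold in the degree-$\ell$ Sherali--Adams lift of the polytope of doubly stochastic matrices $Y$ with $AY=YB$ over the reals, see~\cite{GO}.
So the theorem applies to that hierarchy too.
Tinhofer~\cite{Tinhofer} proved that no lifting is needed for trees and cycles.
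Atserias and Maneva~\cite{AM} and Malkin~\cite{Malkin} related the feasibility of the lifts to the Weisfeiler--Leman algorithm.
Grohe and Neuen~\cite{GN} proved that this algorithm identifies every graph of rank-width at most $k$ in dimension $3k+4$; see~\cite{Kalampakas} for recent work on this dimension.
Thus it was known that if the relaxation at level $O(k)$ has a solution, then some isomorphism exists.
Theorem~\ref{thm:main} says that every solution projects to a convex combination of isomorphisms.
The level cannot be lowered to $o(k)$, because the non-isomorphic graphs of Cai, F\"urer, and Immerman~\cite{CFI} with $O(\ell)$ vertices make $\LP_\ell$ feasible.

In particular, the isomorphism polytope has an extended formulation of size $n^{O(k)}$, where $n=\abs V=\abs W$.
For connected graphs of tree-width $k$ and maximum degree $\Delta$, Jaffke, de Oliveira Oliveira, and Tiwary~\cite{JOT} represented the automorphism group by a polytope with an extended formulation of size $2^{O(k\Delta\log\Delta)}n^{O(k)}$.
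Such graphs have rank-width at most $k+1$~\cite{Oum2008}, so no dependence on $\Delta$ is needed.
The theorem also answers the two algorithmic questions above.

\begin{introcor}
    Let $k$ be fixed.
    Given a graph $G$ of rank-width at most $k$, a graph $H$, lists, and rational costs, we can in polynomial time either find an isomorphism from $G$ to $H$ of minimum cost among those respecting the lists, or conclude that no isomorphism respects the lists.
\end{introcor}

Here is an outline.
Section~\ref{sec:prelim} collects facts on cut-rank and equitable partitions.
Section~\ref{sec:petals} divides a set of small cut-rank into a core and petals.
Section~\ref{sec:rank} contains the key lemma, by which these pieces can be decomposed further with no increase in width.
Section~\ref{sec:definable} uses it to build a decomposition in which every piece is described by at most $3k$ elements.
Section~\ref{sec:transfer} transfers this decomposition to $B$ along a fractional solution.
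The main theorem is proved in Section~\ref{sec:proof} and its consequences in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a positive integer and $A$ is a symmetric $V\times V$ matrix over $\mathbb F$, where $V$ is finite and nonempty.
For disjoint $X,Y\subseteq V$, let $\rho(X,Y)=\rank A[X,Y]$.
The \emph{cut-rank} of $X$ is $\rho(X)=\rho(X,V-X)$.
We use the well-known inequality
\begin{equation}\label{eq:submod}
    \rho(X_1,Y_1)+\rho(X_2,Y_2)\ge\rho(X_1\cap X_2,Y_1\cup Y_2)+\rho(X_1\cup X_2,Y_1\cap Y_2)
\end{equation}
on ranks of submatrices, see~\cite{OS2006}.
It implies that cut-rank is submodular.

A nonempty set $X\subseteq V$ is \emph{$k$-branched} if $\rho(X)\le k$ and either $\abs X=1$ or $X$ is the disjoint union of two $k$-branched sets.
The matrix $A$ has \emph{rank-width} at most $k$ if $V$ is $k$-branched.
For graphs, this agrees with the definition of Oum and Seymour~\cite{OS2006}, who also showed that rank-width is at most clique-width.
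Our first lemma is a standard uncrossing argument.

\begin{lemma}\label{lem:restrict}
    Let $X$ be $k$-branched and let $C$ be a nonempty subset of $X$.
    If $\rho(C)\le\rho(Y)$ for all $Y$ with $C\subseteq Y\subseteq X$, then $C$ is $k$-branched.
\end{lemma}
\begin{proof}
    Every $Y\subseteq X$ satisfies $\rho(Y\cap C)\le\rho(Y)+\rho(C)-\rho(Y\cup C)\le\rho(Y)$.
    By induction on~$\abs Y$, it follows that $Y\cap C$ is empty or $k$-branched for every $k$-branched $Y\subseteq X$.
    Now take $Y=X$.
\end{proof}

A \emph{base} of $X$ is a pair $(S,T)$ such that $S\subseteq X$ indexes a basis of the row space of $A[X,V-X]$ and $T\subseteq V-X$ indexes a basis of its column space.
Then $\abs S=\abs T=\rho(X)$, the matrix $A[S,T]$ is nonsingular, and
\begin{equation}\label{eq:base}
    A[X,V-X]=A[X,T]\,A[S,T]^{-1}A[S,V-X].
\end{equation}
Let $X$ be nonempty.
If $\rho(X)>0$, then an \emph{anchor} of $X$ is a set $S\cup T$ for a base $(S,T)$ of~$X$.
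If $\rho(X)=0$, then an anchor of $X$ is a one-element subset of $X$.
In both cases, an anchor meets $X$ and includes both sets of a base.
If $\rho(X)\le k$, then it has at most $k$ elements in $X$ and at most $k$ elements outside $X$.
The next lemma chooses compatible bases in the same way as~\cite{GN}.

\begin{lemma}\label{lem:anchors}
    Let $X$ be the disjoint union of nonempty sets $X_1$ and $X_2$, where all three sets have cut-rank at most $k$.
    For every anchor $N$ of $X$, there are anchors $N_1$ of $X_1$ and $N_2$ of $X_2$ such that $\abs{N\cup N_1\cup N_2}\le3k$.
\end{lemma}
\begin{proof}
    Let $(S,T)$ be a base of $X$ with $S\cup T\subseteq N$.
    The rows of $A[X_i,V-X_i]$ indexed by $S\cap X_i$ are independent, so we can extend $S\cap X_i$ to a set $S_i\subseteq X_i$ indexing a basis of the row space.
    The columns of $A[X_1,V-X]$ are spanned by those indexed by $T$.
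    Since $A$ is symmetric, the columns of $A[X_1,X_2]$ are spanned by those indexed by $S_2$.
    So $X_1$ has a base $(S_1,T_1)$ with $T_1\subseteq T\cup S_2$.
    Likewise $X_2$ has a base $(S_2,T_2)$ with $T_2\subseteq T\cup S_1$.

    Let $N_i$ be an anchor of $X_i$ including $S_i\cup T_i$.
    Then
    \[ S\cup T\cup N_1\cup N_2\subseteq T\cup(N_1\cap X_1)\cup(N_2\cap X_2). \]
    If $\rho(X)>0$, then $N=S\cup T$ and we are done.
    Otherwise $T=\emptyset$ and $\abs N=1$, and so $\abs{N\cup N_1\cup N_2}\le2k+1\le3k$.
\end{proof}

A partition of $V$ is \emph{equitable} if for all classes $I$, $J$ and all $a\in\mathbb F$, the number of $v\in J-\{u\}$ with $A(u,v)=a$ is the same for all $u\in I$.
For $Z\subseteq V$, let $\Pi_Z$ be the coarsest equitable partition in which every element of $Z$ forms its own class.
It is obtained by \emph{color refinement}: start with the one-element subsets of $Z$ and the set $V-Z$, and repeatedly divide the classes according to the above numbers.
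If $Z\subseteq Z'$, then $\Pi_{Z'}$ refines $\Pi_Z$.

Finally, we need the following classical result.

\begin{theorem}[Birkhoff~\cite{Birkhoff}]\label{thm:birkhoff}
    A nonnegative real matrix whose row sums and column sums are all $1$ is a convex combination of permutation matrices.
\end{theorem}

\section{Cores and petals}\label{sec:petals}

In this section and the next, $X$ is a nonempty subset of $V$, $N$ is an anchor of $X$, $(S,T)$ is a base of $X$ with $S\cup T\subseteq N$, and $Z$ is a set with $N\subseteq Z\subseteq V$.
We write $[v]$ for the class of $\Pi_Z$ containing $v$.
A class is \emph{split} if it meets both $X$ and $V-X$.
Let $U$ be the union of the split classes.
Note that $U\cap Z=\emptyset$.

For $u\in U$ and $v\in V$, choose $u^*\in[u]$ such that exactly one of $u^*$ and $v$ is in $X$, and let
\[ e(u,v)=A(u^*,v). \]
For graphs, the following lemma is essentially the lemma of Grohe and Neuen on flip functions~\cite[Section~3]{GN}.
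We give a proof because we need it in this form and over every field.

\begin{lemma}\label{lem:flip}
    The following hold.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{itm:cross} For $u\in X$ and $v\in V-X$, the entry $A(u,v)$ depends only on $[u]$ and $[v]$.
        \item\label{itm:e} The value $e(u,v)$ depends only on $[u]$ and $[v]$, and $e(u,v)=e(v,u)$ for all $u,v\in U$.
        \item\label{itm:agree} Let $u\in U$. If $v\notin U$, or if exactly one of $u$ and $v$ is in $X$, then $A(u,v)=e(u,v)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Every element of $S\cup T$ forms its own class.
    So for $u\in X$ and $v\in V-X$, the row $A[\{u\},T]$ depends only on $[u]$ and the column $A[S,\{v\}]$ depends only on $[v]$.
    Thus \eqref{eq:base} implies~\ref{itm:cross}.

    For a class $I$ meeting $X$ and a class $J$ meeting $V-X$, let $a(I,J)$ be the common value of the entries of $A[I\cap X,J-X]$.
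    Then $e(u,v)=a([u],[v])$ if $v\notin X$, and $e(u,v)=a([v],[u])$ if $v\in X$.
    For \ref{itm:e}, it is therefore enough to show that $a(I,J)=a(J,I)$ for distinct split classes $I$ and $J$.
    Suppose not.
    A row of $A[I,J]$ indexed by $I\cap X$ has at least $\abs{J-X}$ entries equal to $a(I,J)$.
    Since $\Pi_Z$ is equitable, so does every row indexed by $I-X$.
    But all entries of $A[I-X,J\cap X]$ equal $a(J,I)$.
    Hence all entries of $A[I-X,J-X]$ equal $a(I,J)$.
    By exchanging $I$ and $J$, we see that they also equal $a(J,I)$, a contradiction.

    It remains to prove \ref{itm:agree}.
    If exactly one of $u$ and $v$ is in $X$, then we can take $u^*=u$.
    If $v\notin U$, then $[v]$ lies on one side of $X$, and by \ref{itm:cross} all entries of $A[\{u^*\},[v]]$ equal $e(u,v)$.
    As $\Pi_Z$ is equitable and $[u]\ne[v]$, the same is true of $A[\{u\},[v]]$.
\end{proof}

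Let $\Gamma$ be the graph on $U$ in which distinct $u$ and $v$ are adjacent if $A(u,v)\ne e(u,v)$.
We identify its components with their vertex sets.
By Lemma~\ref{lem:flip}\ref{itm:agree}, every component lies in $X$ or in $V-X$, and
\begin{equation}\label{eq:default}
    A(u,v)=e(u,v)\quad\text{if $u\in U$ and $v\in V$ is not in the component of $\Gamma$ containing $u$.}
\end{equation}
The components contained in $X$ are the \emph{petals} of $(X,Z)$, and $X-U$ is the \emph{core} of $(X,Z)$.
The core is a union of classes of $\Pi_Z$, and it is nonempty because it includes $N\cap X$.
So the core and the petals partition $X$.

This expresses $X$ as a fixed set together with some members of a partition, both determined by a few elements.
Descriptions of this kind were developed by Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis~\cite{BPPSS} for cut-rank and by Oum and Soko\l{}owski~\cite{OS2026} for all connectivity functions.

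The next lemma allows us to forget the elements of $Z-N$.

\begin{lemma}\label{lem:forget}
    Every petal of $(X,Z)$ is a petal of $(X,N)$.
\end{lemma}
\begin{proof}
    Let $U_0$, $e_0$, and $\Gamma_0$ be defined from $N$ in place of $Z$.
    Since $\Pi_Z$ refines $\Pi_N$, we have $U\subseteq U_0$.
    For $u\in U$ and $v\in V$, the element $u^*$ used for $e(u,v)$ can also be used for $e_0(u,v)$, and so $e(u,v)=e_0(u,v)$.
    Thus $\Gamma_0[U]=\Gamma$.
    By Lemma~\ref{lem:flip}\ref{itm:agree}, no edge of $\Gamma_0$ joins $U$ to $U_0-U$.
    So every component of $\Gamma$ is a component of $\Gamma_0$.
\end{proof}

\section{Cut-rank of cores and petals}\label{sec:rank}

A subset of a $k$-branched set need not be $k$-branched.
We now show that the core and the petals are.
This lets us repeat the construction of Section~\ref{sec:petals} as often as we wish with the same $k$.

\begin{lemma}\label{lem:core}
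    If $X$ is $k$-branched, then the core $K$ of $(X,Z)$ is $k$-branched and $N$ is an anchor of~$K$.
\end{lemma}
\begin{proof}
    Let $v\in X-K$ and choose $v'\in[v]-X$.
    By Lemma~\ref{lem:flip}, every $u\in K$ satisfies $A(v,u)=e(v,u)=e(v',u)=A(v',u)$.
    Thus $\rho(K)=\rho(K,V-X)\le\rho(X)$.
    On the other hand, $S\subseteq K$.
    So whenever $K\subseteq Y\subseteq X$, the matrix $A[Y,V-Y]$ has $A[S,T]$ as a submatrix, and $\rho(Y)\ge\rho(X)$.
    It follows that $\rho(K)=\rho(X)$ and $(S,T)$ is a base of $K$.
    Since $N\cap X\subseteq K$, the set $N$ is an anchor of $K$.
    By Lemma~\ref{lem:restrict}, $K$ is $k$-branched.
\end{proof}

\begin{lemma}\label{lem:petal}
    If $X$ is $k$-branched, then every petal $C$ of $(X,Z)$ is $k$-branched and has an anchor $N_C$ with $N_C-C\subseteq N$.
\end{lemma}
\begin{proof}
    For each $u\in C$, choose $u'\in[u]-X$, and let $C'=\{u':u\in C\}$.
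    For $v\in V$, define a vector $d_v\in\mathbb F^C$ by $d_v(u)=e(u,v)$.
    For $Y\subseteq V$, let $D(Y)$ be the span of $\{d_v:v\in Y\}$.
    By \eqref{eq:default} and the definition of $e$, we have
    \begin{align}
        d_v(u)&=A(u,v)\quad\text{if }v\notin C,\label{eq:d1}\\
        d_v(u)&=A(u',v)\quad\text{if }v\in X.\label{eq:d2}
    \end{align}
    By Lemma~\ref{lem:flip}\ref{itm:e}, $d_v=d_{v'}$ for all $v\in C$, and so $D(C)=D(C')$.
    Since $C'\subseteq V-C$, it follows from \eqref{eq:d1} that
    \[ \rho(C)=\dim D(V-C)=\dim D(V). \]

    Let $C\subseteq Y\subseteq X$.
    By \eqref{eq:d1}, $\rho(C,V-Y)=\dim D(V-Y)$ and $\rho(C,C')=\dim D(C')$.
    By \eqref{eq:d2}, $\rho(Y,C')=\dim D(Y)$.
    Furthermore, the space $D(C)=D(C')$ lies in both $D(Y)$ and $D(V-Y)$.
    Applying \eqref{eq:submod} to the pairs $(Y,V-Y)$ and $(C,C')$, we obtain
    \begin{align*}
        \rho(Y)&\ge\rho(C,V-Y)+\rho(Y,C')-\rho(C,C')\\
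        &\ge\dim D(V-Y)+\dim D(Y)-\dim\bigl(D(Y)\cap D(V-Y)\bigr)\\
        &=\dim D(V)=\rho(C).
    \end{align*}
    By Lemma~\ref{lem:restrict}, $C$ is $k$-branched.

    Since $T$ indexes a basis of the column space of $A[X,V-X]$, equation \eqref{eq:d1} gives $D(V-X)=D(T)$.
    Since $S$ indexes a basis of its row space, \eqref{eq:d2} gives $D(X)=D(S)$.
    Hence $D(V)=D(S\cup T)$.
    The set $S\cup T$ is disjoint from $C$, so by \eqref{eq:d1} the columns indexed by $S\cup T$ span the column space of $A[C,V-C]$.
    Choosing a basis among them gives the required anchor.
\end{proof}

\section{Definable decompositions}\label{sec:definable}

A solution of $\LP_\ell(A,B)$ only speaks about $\ell$ elements at a time.
So we need to describe each set in our decomposition by few elements, and counting logic is a convenient language for this.

Let $Z\subseteq V$.
A \emph{term} is an element of $Z$ or one of three variables $x_1$, $x_2$, $x_3$.
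A \emph{formula over $Z$} is built from the atoms $s=t$ and $E_a(s,t)$, for terms $s$, $t$ and $a\in\mathbb F$, by Boolean connectives and quantifiers ``there are at least $m$ elements $x_i$ such that''.
Variables may be reused.
The atom $E_a(s,t)$ says that the $(s,t)$ entry of the matrix is $a$.
A \emph{sentence} is a formula with no free variables.
A subset of $V$ or a binary relation on $V$ is \emph{$Z$-definable} if some formula over $Z$ defines it in $A$.
The formula may depend on $A$ and may have any length.

We use two standard observations.
First, every class of $\Pi_Z$ is $Z$-definable.
This follows by induction on the rounds of color refinement, because each new class is specified by an old class and the numbers of entries of each value in the old classes.
Second, if a graph has a $Z$-definable vertex set and adjacency relation $\eta$, then lying in the same component is $Z$-definable.
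Indeed, if $\psi(x_1,x_2)$ defines the pairs at distance at most $t$, then $\psi(x_1,x_2)\vee\exists x_3(\psi(x_1,x_3)\wedge\eta(x_3,x_2))$ defines the pairs at distance at most $t+1$.
By Lemma~\ref{lem:flip}\ref{itm:e} and the first observation, this applies to the graph $\Gamma$ of Section~\ref{sec:petals}.

A \emph{state} is a pair $(P,Z)$ of subsets of $V$ such that
\begin{enumerate}[label=\rm(\alph*)]
    \item $P$ is $k$-branched and $Z$-definable, and
    \item $P$ has an anchor $N$ with $N-P\subseteq Z$ and $\abs{Z\cup N}\le3k$.
\end{enumerate}
It is \emph{tight} if $Z$ is an anchor of $P$ and $P$ is a union of classes of $\Pi_Z$.
A state $(R,Z')$ is \emph{simpler} than $(P,Z)$ if either $\abs R<\abs P$, or $R=P$ and $(R,Z')$ is tight while $(P,Z)$ is not.
We may use induction along this relation.
If $A$ has rank-width at most $k$, then $(V,\emptyset)$ is a state.

\begin{lemma}\label{lem:states}
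    Let $X$ be a $k$-branched set with an anchor $N$, and let $N\subseteq Z\subseteq V$ with $\abs Z\le3k$.
    If $K$ is the core of $(X,Z)$, then $(K,Z)$ is a state.
    If $C$ is a petal of $(X,Z)$, then $(C,N\cup\{v\})$ is a state for some $v\in C$.
\end{lemma}
\begin{proof}
    The first statement follows from Lemma~\ref{lem:core}, because $K$ is a union of classes of $\Pi_Z$.
    By Lemma~\ref{lem:petal}, $C$ is $k$-branched and has an anchor $N_C$ with $N_C-C\subseteq N$.
    Choose $v\in N_C\cap C$.
    Then $\abs{N\cup\{v\}\cup N_C}\le\abs N+\abs{N_C\cap C}\le3k$.
    By Lemma~\ref{lem:forget}, $C$ is the component containing $v$ of an $N$-definable graph.
    So it is $(N\cup\{v\})$-definable.
\end{proof}

\begin{proposition}\label{prop:step}
    Let $(P,Z)$ be a state with $\abs P\ge2$.
    Then there are a set $Z^+$ with $Z\subseteq Z^+\subseteq V$ and $\abs{Z^+}\le3k$, and states $(R_1,Z_1),\ldots,(R_r,Z_r)$ simpler than $(P,Z)$, such that
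    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{itm:equiv} $R_1,\ldots,R_r$ are the classes of a $Z^+$-definable equivalence relation $\sim$ on $P$,
        \item\label{itm:hom} for $u,v\in P$ with $u\not\sim v$, the entry $A(u,v)$ depends only on the classes of $u$ and $v$ in $\Pi_{Z^+}$, and
        \item\label{itm:size} $\abs{Z^+\cup Z_i}\le3k+1$ for all $i$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Suppose first that $(P,Z)$ is not tight.
    Let $N$ be an anchor of $P$ as in the definition of a state and let $Z^+=Z\cup N$.
    We take the states given by Lemma~\ref{lem:states} for the core $K$ and the petals of $(P,N)$.
    They satisfy \ref{itm:size}.
    They are simpler than $(P,Z)$, because the petals are proper subsets of $P$ and $(K,N)$ is tight by Lemma~\ref{lem:core}.
    Let $U$ and $\Gamma$ be defined from $(P,N)$.
    Two elements of $P$ are in the same set $R_i$ exactly when both are in $K$ or both are in one component of $\Gamma$.
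    As $P$ is $Z$-definable, this proves \ref{itm:equiv}.
    If $u\not\sim v$, then $u$ or $v$ is in $U$.
    So \ref{itm:hom} follows from \eqref{eq:default} and Lemma~\ref{lem:flip}\ref{itm:e}, because $\Pi_{Z^+}$ refines $\Pi_N$.

    Now suppose that $(P,Z)$ is tight.
    Write $P$ as the disjoint union of $k$-branched sets $X_1$ and $X_2$.
    By Lemma~\ref{lem:anchors}, they have anchors $N_1$ and $N_2$ such that $Z^+=Z\cup N_1\cup N_2$ has at most $3k$ elements.
    We take the states given by Lemma~\ref{lem:states} for the cores and the petals of $(X_1,Z^+)$ and $(X_2,Z^+)$.
    They satisfy \ref{itm:size}, and they are simpler because each $R_i$ lies in $X_1$ or in $X_2$.

    Since $P$ is a union of classes of $\Pi_Z$, it is a union of classes of $\Pi_{Z^+}$.
    So $X_1$ and $X_2$ split the same classes of $\Pi_{Z^+}$, and the union $U$ of these classes satisfies $U\cap X_2=U-X_1$.
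    It follows that $(X_1,Z^+)$ and $(X_2,Z^+)$ define the same function $e$ on $U\times U$ and the same graph $\Gamma$.
    Thus the sets $R_i$ are the two cores and all components of $\Gamma$.
    Each core is a union of classes of $\Pi_{Z^+}$, and so \ref{itm:equiv} holds.
    Let $u\not\sim v$.
    If $u$ or $v$ is in $U$, then \ref{itm:hom} follows from \eqref{eq:default} for $(X_1,Z^+)$.
    Otherwise $u$ and $v$ lie in different cores, and it follows from Lemma~\ref{lem:flip}\ref{itm:cross}.
\end{proof}

\section{Transfer along a fractional solution}\label{sec:transfer}

Let $B$ be a symmetric $W\times W$ matrix over $\mathbb F$, let $\ell=3k+4$, and fix a solution $y$ of $\LP_\ell(A,B)$.
We put $y_\pi=0$ for every $\pi$ that is not a partial isomorphism, regardless of its size.
Let us call $\pi$ \emph{possible} if $\abs\pi\le\ell$ and $y_\pi>0$.
Every subset of a possible map is possible.
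By applying the constraints repeatedly, we obtain
\begin{equation}\label{eq:marginal}
    y_\tau=\sum_{\pi:Z\to W}y_{\tau\cup\pi}\qquad\text{whenever }\abs\tau+\abs{Z-\dom\tau}\le\ell.
\end{equation}
If $Z\subseteq\dom\pi$, then we evaluate a formula over $Z$ \emph{in $(B,\pi)$} by letting the variables range over $W$ and reading each $z\in Z$ as $\pi z$.
The next lemma is the usual link between these relaxations and counting logic~\cite{AM,GO}.

\begin{lemma}\label{lem:transfer}
    Let $\pi$ be a possible map with domain $Z$, where $\abs Z\le3k+1$.
    Let $\varphi$ be a formula over $Z$ whose free variables are among $x_j$ for $j\in J\subseteq\{1,2,3\}$.
    If $\pi\cup\{(v_j,w_j):j\in J\}$ is possible, then $\varphi$ holds for $(v_j)_{j\in J}$ in $A$ if and only if it holds for $(w_j)_{j\in J}$ in $(B,\pi)$.
\end{lemma}
\begin{proof}
    We use induction on $\varphi$.
    The claim holds for atoms because possible maps are partial isomorphisms, and it is preserved by Boolean connectives.
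    So suppose that $\varphi$ says that at least $m$ elements $x_i$ satisfy $\psi$.
    Let $\tau=\pi\cup\{(v_j,w_j):j\in J-\{i\}\}$.
    Then $\tau$ is possible and $\abs\tau<\ell$.
    Therefore the $V\times W$ matrix $M$ with $M(v,w)=y_{\tau\cup\{(v,w)\}}/y_\tau$ has all row sums and column sums equal to $1$.
    Let $V'\subseteq V$ and $W'\subseteq W$ be the sets of values of $x_i$ satisfying $\psi$ in $A$ and in $(B,\pi)$, respectively.
    By the induction hypothesis, if $M(v,w)>0$, then $v\in V'$ if and only if $w\in W'$.
    So both $\abs{V'}$ and $\abs{W'}$ are equal to the sum of the entries of $M[V',W']$.
\end{proof}

Let $\pi$ and $Z$ be as in Lemma~\ref{lem:transfer}.
Then every sentence over $Z$ that is true in $A$ is true in $(B,\pi)$.
For a $Z$-definable set or relation $P$, let $P^\pi$ be the set or relation defined by the same formula in $(B,\pi)$.
It does not depend on the choice of the formula, because the equivalence of two formulas is a sentence.
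Hence $P^\pi=P^\tau$ if $\tau\supseteq\pi$ is possible and $\abs\tau\le3k+1$.
For a $Z$-definable set $P$, the lemma also gives the following.
\begin{equation}\label{eq:member}
    \text{If $\pi\cup\{(u,w)\}$ is possible, then $u\in P$ if and only if $w\in P^\pi$.}
\end{equation}

Let $(P,Z)$ be a state and let $\pi$ be a possible map with domain $Z$.
A \emph{$\pi$-embedding} of $P$ is a bijection $\sigma:P\to P^\pi$ such that
\[ B(\sigma u,\sigma v)=A(u,v)\quad\text{and}\quad B(\sigma u,\pi z)=A(u,z)\qquad\text{for all $u,v\in P$ and $z\in Z-P$.} \]
We do not require $\sigma$ to agree with $\pi$ on $Z\cap P$.

\begin{lemma}\label{lem:twin}
    Let $(P,Z)$ be a state, let $\pi$ be a possible map with domain $Z$, and let $\sigma$ be a $\pi$-embedding of $P$.
    If $u\in P$ and $\pi\cup\{(u,u')\}$ is possible, then $B(\sigma u,w)=B(u',w)$ for all $w\in W-P^\pi$.
\end{lemma}
\begin{proof}
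    The set $P$ has a base $(S,T)$ with $T\subseteq Z-P$.
    So any two rows of $A$ indexed by $P$ that agree on $Z-P$ agree on $V-P$.
    This statement is a sentence over $Z$, and thus it holds in $(B,\pi)$.
    By \eqref{eq:member}, $u'\in P^\pi$.
    Since $B(\sigma u,\pi z)=A(u,z)=B(u',\pi z)$ for all $z\in Z-P$, the sentence applies to $\sigma u$ and $u'$.
\end{proof}

Now we can combine embeddings of the parts in Proposition~\ref{prop:step}.
The point of the next lemma is that the maps $\pi_i$ need not be compatible with each other.

\begin{lemma}\label{lem:glue}
    Let $(P,Z)$, $Z^+$, $\sim$, and $(R_i,Z_i)$ be as in Proposition~\ref{prop:step}, and let $\tau$ be a possible map with domain $Z^+$.
    Then $\sim^\tau$ is an equivalence relation on $P^\tau$ and the following hold.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{itm:class} If $\pi:Z_i\to W$ and $\tau\cup\pi$ is possible, then $R_i^\pi$ is a class of $\sim^\tau$.
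        \item\label{itm:glue} For each $i$, let $\pi_i:Z_i\to W$ be such that $\tau\cup\pi_i$ is possible, and let $\sigma_i$ be a $\pi_i$-embedding of $R_i$.
        If $i\mapsto R_i^{\pi_i}$ is a bijection onto the set of classes of $\sim^\tau$, then $\sigma=\bigcup_i\sigma_i$ is a $\tau|_Z$-embedding of $P$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    That $\sim$ is an equivalence relation on $P$ is a sentence over $Z^+$, and that $R_i$ is one of its classes is a sentence over $Z^+\cup Z_i$.
    As $\abs{Z^+\cup Z_i}\le3k+1$, Lemma~\ref{lem:transfer} proves the first assertion and~\ref{itm:class}.

    In \ref{itm:glue}, the map $\sigma$ is a bijection from $P$ to $P^\tau$ that preserves the entries within each $R_i$.
    For $u\in R_i$, choose $u'\in W$ such that $\tau\cup\pi_i\cup\{(u,u')\}$ is possible.
    By \eqref{eq:member}, $u'\in R_i^{\pi_i}$ and $u'\in[u]^\tau$, where $[u]$ is the class of $u$ in $\Pi_{Z^+}$.

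    Let $u\in R_i$ and $v\in R_j$ with $i\ne j$.
    Applying Lemma~\ref{lem:twin} first to $R_i$ and then to $R_j$, we have
    \[ B(\sigma u,\sigma v)=B(u',\sigma v)=B(u',v'). \]
    By Proposition~\ref{prop:step}\ref{itm:hom}, all $x_1\in[u]\cap P$ and $x_2\in[v]\cap P$ with $x_1\not\sim x_2$ satisfy $E_a(x_1,x_2)$ for $a=A(u,v)$.
    This is a sentence over $Z^+$, and so it holds in $(B,\tau)$.
    Since $u'$ and $v'$ lie in different classes of $\sim^\tau$, we conclude that $B(u',v')=A(u,v)$.

    Finally, let $u\in P$ and $z\in Z-P$.
    By \eqref{eq:member}, $\tau z\notin P^\tau$.
    So Lemma~\ref{lem:twin} gives $B(\sigma u,\tau z)=B(u',\tau z)$.
    This equals $A(u,z)$, because $\tau\cup\{(u,u')\}$ is a partial isomorphism.
\end{proof}

\section{Final proof}\label{sec:proof}

\begin{theorem}\label{thm:main}
    Let $k$ be a positive integer and let $A$, $B$ be symmetric matrices over a field.
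    If $A$ has rank-width at most $k$, then the isomorphism polytope of $A$ and $B$ is equal to
    \[ \{(y_{vw})_{v\in V,w\in W}: y\text{ is a solution of }\LP_{3k+4}(A,B)\}. \]
\end{theorem}
\begin{proof}
    An isomorphism $\sigma$ gives the solution with $y_\pi=1$ if $\pi\subseteq\sigma$ and $y_\pi=0$ otherwise.
    So the displayed convex set includes the isomorphism polytope.

    Conversely, let $y$ be a solution and let $c:V\times W\to\mathbb R$ be arbitrary.
    The \emph{cost} of a partial map $\sigma$ is $\sum_{u\in\dom\sigma}c(u,\sigma u)$.
    For a state $(P,Z)$ and a possible map $\pi$ with domain $Z$, let $m_P(\pi)$ be the minimum cost of a $\pi$-embedding of $P$, or $\infty$ if there is none.
    We claim that every state $(P,Z)$ satisfies
    \begin{equation}\label{eq:claim}
        \sum_{\pi}y_\pi\,m_P(\pi)\le\sum_{u\in P}\sum_{w\in W}c(u,w)\,y_{uw},
    \end{equation}
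    where $\pi$ ranges over the possible maps with domain $Z$.
    In particular, all these values $m_P(\pi)$ are finite.
    For the state $(V,\emptyset)$, the claim says that some isomorphism has cost at most $\sum_{u,w}c(u,w)y_{uw}$.
    Then the isomorphism polytope is nonempty and, as $c$ is arbitrary, no hyperplane strictly separates it from $(y_{vw})$.
    So the claim implies the theorem.

    Suppose that $P=\{u\}$.
    For each $\pi$, the set $P^\pi$ has exactly one element $w$ by Lemma~\ref{lem:transfer}.
    By \eqref{eq:member}, we have $y_{\pi\cup\{(u,w)\}}=y_\pi>0$.
    So $u\mapsto w$ is a $\pi$-embedding and $y_\pi m_P(\pi)=\sum_{w'\in W}c(u,w')y_{\pi\cup\{(u,w')\}}$.
    Summing over $\pi$ and using \eqref{eq:marginal}, we obtain \eqref{eq:claim} with equality.

    Now suppose that $\abs P\ge2$ and that the claim holds for all simpler states.
    Apply Proposition~\ref{prop:step} and fix a possible map $\tau$ with domain $Z^+$.
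    For $i\in\{1,\ldots,r\}$ and a class $Q$ of $\sim^\tau$, let $\Omega(i,Q)$ be the set of all $\pi:Z_i\to W$ such that $\tau\cup\pi$ is possible and $R_i^\pi=Q$.
    Let
    \[ p(i,Q)=\frac1{y_\tau}\sum_{\pi\in\Omega(i,Q)}y_{\tau\cup\pi}. \]
    By \eqref{eq:marginal} and Lemma~\ref{lem:glue}\ref{itm:class}, every row sum of $p$ is $1$.

    To compute the sum of the column $Q$, choose $w\in Q$.
    Let $\pi:Z_i\to W$ be such that $\tau\cup\pi$ is possible.
    By \eqref{eq:member} and the constraint for $\tau\cup\pi$ and $w$, the sum $\sum_{u\in R_i}y_{\tau\cup\pi\cup\{(u,w)\}}$ equals $y_{\tau\cup\pi}$ if $w\in R_i^\pi$, and equals $0$ otherwise.
    Also $w\in R_i^\pi$ if and only if $R_i^\pi=Q$.
    Summing over $\pi$ by \eqref{eq:marginal}, we get
    \[ \sum_{u\in R_i}y_{\tau\cup\{(u,w)\}}=y_\tau\,p(i,Q). \]
    Since $w\in P^\tau$, we have $\sum_{u\in P}y_{\tau\cup\{(u,w)\}}=y_\tau$, again by \eqref{eq:member}.
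    So every column sum of $p$ is $1$.

    Whenever $p(i,Q)>0$, let $q(i,Q)$ be the minimum of $m_{R_i}(\pi)$ over $\pi\in\Omega(i,Q)$.
    It is finite by the induction hypothesis.
    By Theorem~\ref{thm:birkhoff}, there is a bijection $i\mapsto Q_i$ onto the classes of $\sim^\tau$ such that $p(i,Q_i)>0$ for all $i$ and
    \[ \sum_iq(i,Q_i)\le\sum_{i,Q:\,p(i,Q)>0}p(i,Q)\,q(i,Q). \]
    Choose $\pi_i\in\Omega(i,Q_i)$ and a $\pi_i$-embedding $\sigma_i$ of $R_i$ of cost $q(i,Q_i)$.
    By Lemma~\ref{lem:glue}\ref{itm:glue}, the union of these embeddings is a $\tau|_Z$-embedding of $P$.
    Therefore
    \[ y_\tau\,m_P(\tau|_Z)\le y_\tau\sum_iq(i,Q_i)\le\sum_i\sum_\pi y_{\tau\cup\pi}\,m_{R_i}(\pi), \]
    where the inner sum is over the possible maps $\pi$ with domain $Z_i$.
    We sum this inequality over all $\tau$.
    By \eqref{eq:marginal}, the left side becomes the left side of \eqref{eq:claim}, and the right side becomes $\sum_i\sum_\pi y_\pi m_{R_i}(\pi)$.
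    As $R_1,\ldots,R_r$ partition $P$, the induction hypothesis now gives \eqref{eq:claim}.
\end{proof}

\section{Application to list isomorphism}\label{sec:app}

The decomposition of Section~\ref{sec:definable} appears only in the analysis.
The algorithm just solves linear programs, and it does not need a rank-decomposition.

\begin{corollary}\label{cor:list}
    Let $k$ be fixed.
    Given a graph $G$ of rank-width at most $k$, a graph $H$, lists, and rational costs, we can in polynomial time either find an isomorphism from $G$ to $H$ of minimum cost among those respecting the lists, or conclude that no isomorphism respects the lists.
\end{corollary}
\begin{proof}
    We may assume that $k\ge1$ and that both graphs have $n$ vertices.
    The system $\LP_{3k+4}(G,H)$ has $O(n^{6k+8})$ variables and constraints.
    Add the equations $y_{uw}=0$ for all $w\notin L(u)$ and minimize $\sum_{u,w}c(u,w)y_{uw}$.
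    By Theorem~\ref{thm:main}, the feasible region projects onto a face of the isomorphism polytope, whose vertices are exactly the isomorphisms respecting the lists.
    So the program is infeasible if there is no such isomorphism, and otherwise its optimum is their minimum cost.

    To find an optimal isomorphism, consider the vertices $u$ of $G$ in turn.
    For each, find $w$ such that adding the equation $y_{uw}=1$ does not change the optimum, and keep that equation.
    At every stage the optimal solutions project onto a nonempty face of the isomorphism polytope, and so such a vertex $w$ exists.
    In the end the equations specify the desired isomorphism.
    We have solved at most $n^2+1$ linear programs of polynomial size.
\end{proof}

Taking all costs to be $0$, we solve list isomorphism in time $n^{O(k)}$.
With $H=G$ and $L(u)=V(G)-\{u\}$, we find a fixed-point-free automorphism in the same time, if one exists.
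With cost $1$ on the pairs $(u,u)$ and $0$ elsewhere, we find an automorphism with the fewest fixed points.

The proof of Corollary~\ref{cor:list} applies equally to rational symmetric matrices, which may have many distinct entries.
This covers configurations of vectors.
Let $M$ be a rational $d\times V$ matrix of rank $d$, and write $M_X$ for its submatrix of columns indexed by $X$.
The \emph{branch-width} of $M$ is defined like rank-width, with the matroid connectivity function $\lambda(X)=\rank M_X+\rank M_{V-X}-d$ in place of $\rho$.
For a rational $d\times W$ matrix $M'$ of rank $d$, a bijection $\sigma:V\to W$ is \emph{linear} if some invertible linear map sends the column $v$ of $M$ to the column $\sigma v$ of $M'$ for all $v$.

\begin{corollary}
    Let $k$ be fixed.
    If $M$ has branch-width at most $k$, then we can in polynomial time find a linear bijection of minimum cost among those respecting given lists, or conclude that there is none.
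\end{corollary}
\begin{proof}
    Let $A=M^{\mathsf T}(MM^{\mathsf T})^{-1}M$ be the orthogonal projection onto the row space of $M$, and define $B$ from $M'$ in the same way.
    A bijection is linear if and only if it carries the row space of $M$ to that of $M'$, that is, if and only if it is an isomorphism from $A$ to $B$.
    So it suffices to check that $\rho=\lambda$.
    Real row operations change neither $A$ nor $\lambda$, and so for this check we may assume that $MM^{\mathsf T}=I$.
    Let $Q=M_XM_X^{\mathsf T}$.
    Then $I-Q=M_{V-X}M_{V-X}^{\mathsf T}$, and by diagonalizing $Q$ we obtain
    \[ \rho(X)=\rank M_X^{\mathsf T}M_{V-X}=\rank Q(I-Q)=\rank Q+\rank(I-Q)-d=\lambda(X).\qedhere \]
\end{proof}

We close with two questions.
First, what is the smallest constant that can replace the factor $3$ in Theorem~\ref{thm:main}?
Second, list isomorphism is fixed-parameter tractable when parameterized by tree-width~\cite{KKZ}, while the exponent in Corollary~\ref{cor:list} grows with $k$.
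Is list isomorphism fixed-parameter tractable when parameterized by rank-width?

\end{document}
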